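\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Bank--Laine functions]{A direct construction of Bank--Laine functions
with preassigned number of zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E=f_1f_2$ be the product of two normalized solutions of $f''+Af=0$, with
$A$ entire. Using quasiconformal surgery, Y.~Zhang obtained three types of such
products for which the order of $A$ and the exponents of convergence of the
zeros of $f_1$ and $f_2$ are preassigned. We construct all three types directly
from infinite products, and prove:
\begin{enumerate}
\item for every integer $n\geq1$ and $0\leq\lambda_1\leq\lambda_2\leq n$, one
can have $\rho(A)=\rho(E)=n$, $\lambda(f_1)=\lambda_1$ and
$\lambda(f_2)=\lambda_2$;
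\item for all $\rho,\lambda\in[0,\infty)$, one can have $\rho(A)=\rho$,
$\lambda(f_1)=\lambda$ and $\lambda(f)=\infty$ for every solution $f$ linearly
independent of $f_1$.
\end{enumerate}
The first statement follows from one fixed point equation for the gaps between
the zeros. The second, which contains the other two types, follows from an
extremal problem of Stieltjes type. Neither proof uses quasiconformal mappings.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The oscillation theory of the equation
\begin{equation}\label{ode}
f''+Af=0
\end{equation}
with a transcendental entire coefficient $A$ goes back to Bank and
Laine~\cite{BL82,BL83}. It compares the order $\rho(A)$ with the exponent of
convergence $\lambda(f)$ of the zeros of a solution. We use the notation of
Nevanlinna theory, its two main theorems and the lemma on the logarithmic
derivative as in~\cite{Hayman}.

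Two solutions $f_1,f_2$ of \eqref{ode} are \emph{normalized} if
$f_1f_2'-f_1'f_2=1$. Their product $E=f_1f_2$ then satisfies
\begin{equation}\label{signs}
E'=-1\ \text{ at the zeros of } f_1,\qquad E'=1\ \text{ at the zeros of } f_2,
\end{equation}
as well as
\begin{equation}\label{BL}
4A=-2\frac{E''}{E}+\left(\frac{E'}{E}\right)^2-\frac1{E^2}.
\end{equation}
Conversely, let $E$ be a \emph{Bank--Laine function}, that is, an entire
function with $E'=\pm1$ at each of its zeros. Then \eqref{BL} defines an entire
function $A$, and $E$ is the product of two normalized solutions of
\eqref{ode}; see~\cite[Proposition~6.4]{Laine}.

Bank and Laine showed that $\lambda(E)<\rho(A)<\infty$ is possible only when
$\rho(A)$ is an integer. Their conjecture that, for transcendental $A$ of finite
order, $\lambda(E)<\infty$ already forces this was refuted by Bergweiler and
Eremenko~\cite{BE17,BE19} by means of quasiconformal surgery.
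Zhang~\cite{Zhang} developed this surgery further in order to preassign
$\lambda(f_1)$ and $\lambda(f_2)$, and obtained three types of examples. His
proofs glue infinitely many locally univalent functions along strips, estimate
the dilatation, and straighten the resulting map. A further surgery in sectors
is needed for orders greater than one.

The purpose of this paper is to obtain all three types by solving directly for
the zeros. The first type is given by the following

\begin{theorem}[{\cite[Theorem~1.4]{Zhang}}]\label{thm1}
For every positive integer $n$ and all real numbers
$0\leq\lambda_1\leq\lambda_2\leq n$, there are an entire function $A$ and
normalized solutions $f_1,f_2$ of \eqref{ode} such that, with $E=f_1f_2$,
\[
\lambda(f_1)=\lambda_1,\qquad \lambda(f_2)=\lambda(E)=\lambda_2,\qquad
\rho(A)=\rho(E)=n.
\]
\end{theorem}

Our function is
\begin{equation}\label{E}
E(z)=ze^{iz^n}\prod_{k=1}^\infty\left(1-\frac{z^n}{a_k}\right).
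\end{equation}
The closest earlier construction is that of Langley~\cite{Langley}, who found
Bank--Laine functions $e^z\prod(1-z/\alpha_k)$ with arbitrarily sparse zeros and
exponent of convergence~$0$. To reach every exponent up to the order, we take
as unknowns the gaps $a_k-a_{k-1}$ and prescribe the \emph{ratios} of the
derivatives at consecutive zeros. The influence of the other zeros on such a
ratio is controlled by a single convergent series.

The explicit form \eqref{E} also yields the asymptotic behavior of $E$ and $A$.
The next result contains \cite[Theorem~1.5]{Zhang}, where $l$ is $1$, $3$ or $4$
according to the values of $\lambda_1$ and $\lambda_2$.

\begin{theorem}\label{thm1a}
Let $n=1$ and $l>0$. In Theorem~\ref{thm1} one can arrange that, for each
$\varepsilon\in(0,1)$,
\[
\frac12\log|A(re^{i\theta})|\sim\log\frac1{|E(re^{i\theta})|}
\sim\log|E(-re^{i\theta})|\sim\frac{r\cos\theta}{l}
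\]
and $A(-re^{i\theta})\to-1/(4l^2)$ as $r\to\infty$, uniformly for
$|\theta|\leq(1-\varepsilon)\pi/2$.
\end{theorem}

In the second and third types only one solution, up to a constant factor, has
a finite exponent of convergence. We treat them together and prove the
following

\begin{theorem}\label{thm2}
For all $\rho,\lambda\in[0,\infty)$, there are a transcendental entire function
$A$ of order $\rho$ and normalized solutions $f_1,f_2$ of \eqref{ode} such that
$\lambda(f_1)=\lambda$ and $\lambda(cf_1+f_2)=\infty$ for every
$c\in\mathbb C$. In particular, each of the Bank--Laine functions
$E_c=f_1(cf_1+f_2)$ has $\lambda(E_c)=\infty$.
\end{theorem}

The case $\rho\in(n/2,n)$ is \cite[Theorem~1.6]{Zhang}, and the case $\rho=n$,
$\lambda\leq n$ is \cite[Theorem~1.7]{Zhang}. We look for $f_1$ in the form
$Qe^g$, with $Q$ a canonical product, as is customary in work on prescribed
zero sequences; see Bank~\cite{Bank} and Sauer~\cite{Sauer}. There the zeros
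are given and $g$ has to solve an interpolation problem. Here $g$ is fixed
first, and the zeros are placed in electrostatic equilibrium in its field. The
link between such equilibria and second order equations is due to Stieltjes;
see~\cite[\S\S6.7--6.8]{Szego}.

Apart from the three types, \cite{Zhang} contains one more new existence
theorem, which complements the examples of~\cite{BE17}.

\begin{theorem}[{\cite[Theorem~1.3]{Zhang}}]\label{thm3}
Let $\rho=1+\log^2(M/N)/(4\pi^2)$, where $M$ and $N$ are positive integers.
There are an entire function $A$ and normalized solutions $f_1,f_2$ of
\eqref{ode} such that, with $E=f_1f_2$,
\[
\rho(A)=\rho(E)=\lambda(E)=\lambda(f_1)=\lambda(f_2)=\rho.
\]
\end{theorem}

For completeness we include a short proof of this as well. It does use the
surgery of~\cite{BE17}, and nothing else in the paper depends on it.

Theorems~\ref{thm1} and~\ref{thm1a} are proved in Section~\ref{sec1},
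Theorem~\ref{thm2} in Section~\ref{sec2}, and Theorem~\ref{thm3} in
Section~\ref{sec3}. The three sections are independent, and auxiliary notation
is local to each. We write $S_1\asymp S_2$ if $S_1/S_2$ eventually lies between
two positive constants.

\section{Proof of Theorems~\ref{thm1} and~\ref{thm1a}}\label{sec1}

\subsection{A preliminary lemma}

We use the Schauder--Tychonoff theorem \cite[Theorem~5.28]{Rudin}: a continuous
map of a nonempty compact convex subset of a locally convex space into itself
has a fixed point. The space will be $\mathbb C^{\mathbb N}$ with the product
topology.

\begin{lemma}\label{gaps}
Let $n$ be a positive integer, let $d_1\leq d_2\leq\cdots$, and put
$t_k=d_1+\dots+d_k$. Suppose that
\begin{equation}\label{hyp}
d_1\geq4(\pi+\log n)\qquad\text{and}\qquad
\sum_{k=1}^\infty\frac1{t_k}\leq\frac1{24}.
\end{equation}
Then, for any signs $\epsilon_k\in\{-1,1\}$, there are distinct complex numbers
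$a_k$ with $|a_k-t_k|\leq t_k/2$ such that the function \eqref{E} satisfies
$E'(0)=1$, and $E'(z)=\epsilon_k$ whenever $z^n=a_k$.
\end{lemma}

\begin{proof}
Put $c_0=1$ and $c_k=\epsilon_k/n$ for $k\geq1$. Choose $b_k\in\mathbb C$ with
\[
e^{ib_k}=-c_k/c_{k-1},\qquad |b_k-d_k|\leq\pi+\log n\leq d_k/4 .
\]
Let $X$ be the compact convex set of all sequences $x=(x_k)_{k\geq1}$ with
$|x_k-d_k|\leq d_k/2$. For $x\in X$ put $a_0=0$ and $a_k=x_1+\dots+x_k$. Then
$|a_k-t_k|\leq t_k/2$ and, since $(d_k)$ is nondecreasing,
\begin{equation}\label{sep}
\operatorname{Re}(a_{j+m}-a_j)\geq\tfrac12(d_{j+1}+\dots+d_{j+m})
\geq\tfrac12t_m\qquad(j\geq0,\ m\geq1).
\end{equation}
Thus the $a_j$ are distinct. Moreover, for $m\geq1$ the segment $[a_{k-1},a_k]$
has distance at least $t_m/2$ from $a_{k+m}$ and, if $m<k$, from $a_{k-1-m}$.
Hence the series
\[
\sigma_k(x)=\sum_{\substack{j\geq0\\ j\neq k-1,\,k}}
\int_0^1\frac{ds}{a_{k-1}+sx_k-a_j}
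\]
converges uniformly on $X$, and $|\sigma_k(x)|\leq4\sum_m1/t_m\leq1/6$. Each
term is a continuous function of finitely many coordinates, so $\sigma_k$ is
continuous. Since
\[
\left|\frac{b_k}{1-i\sigma_k(x)}-d_k\right|
\leq\frac{d_k/4+d_k/6}{5/6}=\frac{d_k}2,
\]
the continuous map $x\mapsto\bigl(b_k/(1-i\sigma_k(x))\bigr)_{k\geq1}$ sends $X$
into $X$. Let $x$ be a fixed point, so that
\begin{equation}\label{fixed}
x_k\bigl(i+\sigma_k(x)\bigr)=ib_k\qquad(k\geq1).
\end{equation}

As $\sum_{j\geq1}1/|a_j|<\infty$, we may define entire functions
\[
\Psi(w)=we^{iw}\prod_{j=1}^\infty\left(1-\frac w{a_j}\right),\qquad
\Psi_k(w)=\frac{\Psi(w)}{(w-a_{k-1})(w-a_k)}.
\]
The left side of \eqref{fixed} is the integral of $\Psi_k'/\Psi_k$ along
$[a_{k-1},a_k]$. Therefore
\[
\frac{\Psi'(a_k)}{\Psi'(a_{k-1})}=-\frac{\Psi_k(a_k)}{\Psi_k(a_{k-1})}
=-e^{ib_k}=\frac{c_k}{c_{k-1}}.
\]
Since $\Psi'(0)=1=c_0$, we get $\Psi'(a_k)=c_k$ for all $k$. Finally,
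$E(z)=z^{1-n}\Psi(z^n)$, so $E'(z)=n\Psi'(a_k)=\epsilon_k$ when $z^n=a_k$ with
$k\geq1$. That $E'(0)=1$ is clear from \eqref{E}.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm1}}

Take
\[
d_k=Lk^{n/\lambda_2-1}\log^2(k+1)\quad\text{if }\lambda_2>0,\qquad
d_k=L2^k\quad\text{if }\lambda_2=0.
\]
Then $t_k\asymp k^{n/\lambda_2}\log^2k$ or $t_k\asymp2^k$, respectively. Because
$\lambda_2\leq n$, the sequence $(d_k)$ increases and $\sum1/t_k$ converges. So
\eqref{hyp} holds when the constant $L$ is large. Put
\[
J=\{2\lfloor m^{\lambda_2/\lambda_1}\rfloor:m=1,2,\dots\}
\quad\text{if }\lambda_1>0,\qquad J=\emptyset\quad\text{if }\lambda_1=0,
\]
and apply Lemma~\ref{gaps} with $\epsilon_k=-1$ for $k\in J$ and $\epsilon_k=1$
otherwise. We obtain a Bank--Laine function $E$, and with it an entire
coefficient $A$ and normalized solutions with $E=f_1f_2$.

By \eqref{signs}, the zeros of $f_1$ are the $n$th roots of the $a_k$ with
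$k\in J$. The other zeros of $E$ belong to $f_2$. If $\lambda_2=0$, then
$|a_k|\asymp2^k$ and all exponents of convergence are $0$. If $\lambda_2>0$,
then $|a_k|^{1/n}=k^{1/\lambda_2+o(1)}$. As $J$ contains no odd number, this
gives $\lambda(f_2)=\lambda(E)=\lambda_2$. If $\lambda_1>0$ and $k$ is the $m$th
element of $J$, then $|a_k|^{1/n}=m^{1/\lambda_1+o(1)}$, whence
$\lambda(f_1)=\lambda_1$. If $\lambda_1=0$, then $f_1$ has no zeros.

Write $E(z)=Q(z)e^{iz^n}$. Since $\sum1/|a_k|<\infty$, dominated convergence
gives
\[
T(r,Q)\leq\log r+\sum_{k=1}^\infty\log\left(1+\frac{r^n}{|a_k|}\right)=o(r^n).
\]
Hence $T(r,E)\sim m(r,1/E)\sim r^n/\pi$. By \eqref{BL} and the lemma on the
logarithmic derivative,
\[
T(r,A)=2m(r,1/E)+O(\log r)\sim2r^n/\pi.
\]
Thus $\rho(A)=\rho(E)=n$, and Theorem~\ref{thm1} is proved. \qed

\subsection{Proof of Theorem~\ref{thm1a}}

For $k\geq2$, the distances considered after \eqref{sep} are also at least
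$d_{k-1}/2$. Since $d_k\to\infty$, it follows that
\[
|\sigma_k(x)|\leq4\sum_{m=1}^\infty\min\{1/t_m,1/d_{k-1}\}\to0 .
\]
So \eqref{fixed} gives $x_k\sim d_k$. Hence $a_k\sim t_k$ and $\arg a_k\to0$.

Replace $E(z)$ by $E(cz)/c$ and $A(z)$ by $c^2A(cz)$, where $c=i/l$. This
preserves the conclusions of Theorem~\ref{thm1}, and now
$E(z)=ze^{-z/l}\prod(1-z/z_k)$ with $\arg z_k\to-\pi/2$. In the two sectors
$|\arg(\pm z)|\leq(1-\varepsilon)\pi/2$ we therefore have
$|z-z_k|\geq\eta(|z|+|z_k|)$ for some $\eta>0$, all $k$ and all large $|z|$. As
$\sum1/|z_k|<\infty$, the function $u=E'/E$ satisfies $u\to-1/l$ and $u'\to0$
uniformly as $z\to\infty$ in these sectors. Integration along rays and
\eqref{BL} now give
\[
\log|E(z)|=-\frac{\operatorname{Re}z}{l}+o(|z|),\qquad
4A=-2u'-u^2-\frac1{E^2}=-\frac1{l^2}-\frac1{E^2}+o(1).
\]
All the assertions follow. \qed

\section{Proof of Theorem~\ref{thm2}}\label{sec2}

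\subsection{Preliminary lemmas}

Fix a positive integer $p\geq2\lambda$. We work in the variable $w=z^p$. For
$k\geq1$ put
\[
r_k=16^k,\qquad I_k=[r_k/2,2r_k],\qquad
N_k=\lfloor r_k^{\lambda/p}\rfloor\leq4^k.
\]
We shall place $N_k$ zeros in $I_k$. The first lemma provides a field that
pushes them away from the endpoints.

\begin{lemma}\label{field}
There are a real transcendental entire function $h$ of order $\rho/p$ and a
constant $c>0$ such that, for every $k\geq1$, we have $h>0$ on $[r_k/2,r_k)$,
$h<0$ on $(r_k,2r_k]$, and
\begin{equation}\label{large}
|h(w)|\geq c\,r_k^{k-1}\qquad\text{whenever}\quad
|w|/r_k\in[\tfrac12,\tfrac34]\cup[\tfrac32,3].
\end{equation}
\end{lemma}

\begin{proof}
With $m_j=\lfloor4^{j\rho/p}\rfloor$, let
\[
h(w)=\prod_{j=0}^\infty\bigl(1-(w/4^j)^{m_j}\bigr),\qquad
h_0(w)=\prod_{j=0}^\infty(1-w/4^j).
\]
The function $h$ has $m_j$ zeros on $|w|=4^j$, and
\[
\log M(r,h)\leq\sum_{4^j\leq r}m_j\log(2r)+\sum_{4^j>r}\frac r{4^j}
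=O(r^{\rho/p}\log^2r).
\]
So its order is $\rho/p$. Exactly $2k$ factors are negative on $[r_k/2,r_k)$,
and exactly $2k+1$ on $(r_k,2r_k]$. Finally, we have
$|1-\zeta^m|\geq\bigl|1-|\zeta|\bigr|$ for $m\geq1$. For $|w|=sr_k$ with
$s\geq1/2$, this and $4^js-1\geq4^{j-1}$ give
\[
|h(w)|\geq|h_0(sr_k)|=|h_0(s)|\prod_{j=1}^{2k}(4^js-1)
\geq|h_0(s)|\,r_k^{k-1}.
\]
Since $h_0$ has no zeros in $[\frac12,\frac34]\cup[\frac32,3]$, we obtain
\eqref{large}.
\end{proof}

Put $G(w)=L\int_0^wh(t)\,dt$, where $L>0$ is so large that
\begin{equation}\label{L}
Lc\,r_k/4>2\cdot4^k\log(4r_k)+r_k+\log2\qquad\text{for all }k\geq1.
\end{equation}

\begin{lemma}\label{equilibrium}
For each $K\geq1$ there are distinct points $a_1,\dots,a_\nu$, where
$\nu=N_1+\dots+N_K$, exactly $N_k$ of which lie in $I_k$ for each $k\leq K$,
such that $y_K''/y_K$ is entire for
\[
y_K(z)=e^{G(z^p)}\prod_{j=1}^\nu\left(1-\frac{z^p}{a_j}\right).
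\]
\end{lemma}

\begin{proof}
Put $\alpha=(p-1)/(2p)$, and let $(a_1,\dots,a_\nu)$ maximize
\[
W=\prod_ja_j^\alpha e^{G(a_j)}\prod_{i<j}|a_i-a_j|
\]
on the compact set $I_1^{N_1}\times\dots\times I_K^{N_K}$. The maximum is
positive, so the points are distinct.

Suppose that one of them, say $a$, is an endpoint of $I_k$, and let
$a'=(a+r_k)/2$. The segment between $a'$ and $r_k$ has length at least
$r_k/4\geq N_k$. It therefore contains a point $x$ at distance at least $1/2$
from each of the other $N_k-1$ points in $I_k$, and thus from every point
$b\neq a$ of the configuration. Move $a$ to $x$. By Lemma~\ref{field}, $G$
increases along the way from $a$ to $r_k$, and
\[
G(x)-G(a)\geq G(a')-G(a)\geq Lc\,r_k/4.
\]
We bound the possible losses in $\log W$.
\begin{itemize}
\item Fewer than $2\cdot4^k$ points $b\ne a$ lie in $I_1\cup\dots\cup I_k$, and
for each of them $|a-b|/|x-b|\leq4r_k$.
\item If $b\in I_j$ with $j>k$, then $|x-b|\geq r_j/4$, while $|a-x|\leq r_k$.
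So $|a-b|/|x-b|\leq1+4r_k/r_j$, and these points together cost at most
$4r_k\sum_{j>k}4^{-j}\leq r_k$.
\item We have $(a/x)^\alpha\leq2$.
\end{itemize}
By \eqref{L}, the move increases $W$, which is impossible.

All the points are thus interior, and differentiation of $\log W$ gives
\[
G'(a_j)+\sum_{i\neq j}\frac1{a_j-a_i}=-\frac{\alpha}{a_j}
\qquad(1\leq j\leq\nu).
\]
Write $y_K(z)=\Phi(w)$ with $w=z^p$. The left side above equals
$\Phi''(a_j)/(2\Phi'(a_j))$. Hence
\[
y_K''(z)=pz^{p-2}\bigl(pw\Phi''(w)+(p-1)\Phi'(w)\bigr)
\]
vanishes at every zero of $y_K$. These zeros are simple, so $y_K''/y_K$ is
entire.
\end{proof}

\subsection{Completion of the proof}

Number the points in Lemma~\ref{equilibrium} increasingly. For each $j$, the
$j$th point stays in a fixed interval $I_k$ as $K\to\infty$. Along a diagonal
subsequence it converges for every $j$, and we now write $a_j$ for its limit.
Since $\sum N_k/r_k<\infty$, the corresponding functions $y_K$ converge locally
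uniformly to
\[
f_1=Qe^g,\qquad Q(z)=\prod_{j=1}^\infty\left(1-\frac{z^p}{a_j}\right),\qquad
g(z)=G(z^p).
\]
The function $f_1$ has no zeros on the circles $|z|^p=3r_k$. The entire
functions $-y_K''/y_K$ thus converge uniformly on each of these circles, and by
the maximum principle also inside. Their limit $A$ is entire, and
$f_1''+Af_1=0$. The zeros of $f_1$ consist of $pN_k$ zeros of modulus
$\asymp r_k^{1/p}$ for each $k$, so $\lambda(f_1)=\lambda$.

The function $Q$ has order at most $p$, while $g'(z)=Lpz^{p-1}h(z^p)$ is
transcendental of order $\rho$. From
\[
-A=(g')^2+g'\left(\frac{g''}{g'}+2\frac{Q'}Q\right)+\frac{Q''}Q
\]
and the lemma on the logarithmic derivative we obtain
\[
m(r,g')-O(\log r)\leq m(r,A)\leq3m(r,g')+O(\log r).
\]
Hence $A$ is transcendental and $\rho(A)=\rho$.

Now let $f_2$ be any solution for which $(f_1,f_2)$ is normalized, and suppose
that $\lambda(f_2)<\infty$. For $E=f_1f_2$, equation \eqref{BL} gives
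\[
T(r,E)\leq N(r,1/E)+\tfrac12T(r,A)+O\bigl(\log(rT(r,E))\bigr)
\]
outside a set of finite measure. So $E$ has finite order, as was observed
in~\cite{BL82}. The normalization can be written as
\begin{equation}\label{recip}
\frac1E=\frac{E'}E-2\frac{f_1'}{f_1}=\frac{E'}E-2\frac{Q'}Q-2g'.
\end{equation}
The logarithmic derivative of an entire function of finite order is bounded by
a fixed power of $|z|$ for all $|z|>1$ outside a set of finite logarithmic
measure~\cite[Corollary~2]{Gundersen}. For each large $k$ there is therefore a
circle about $0$ in the annulus $2r_k\leq|z|^p\leq3r_k$ on which
$|E'/E|+2|Q'/Q|\leq r_k^C$, with $C$ independent of $k$. On this circle
$|g'|\geq Lc\,r_k^{k-1}$ by \eqref{large}. Thus \eqref{recip} shows that $E\to0$
uniformly on these circles, and the maximum principle gives $E\equiv0$, a
contradiction.

Hence $\lambda(f_2)=\infty$. The pair $(f_1,cf_1+f_2)$ is normalized for every
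constant $c$, so the same conclusion holds for $cf_1+f_2$. This proves
Theorem~\ref{thm2}. \qed

\section{Proof of Theorem~\ref{thm3}}\label{sec3}

We use the gluing along logarithmic spirals of Bergweiler and
Eremenko~\cite{BE17}, with poles allowed as in~\cite{Zhang}. The proof is
shortened by taking one piece without zeros and one without poles, and by
reading off the growth from the $1$-points.

\subsection{Definition of a quasiregular map}

The number $\rho$ depends only on $|\log(M/N)|$. We may therefore assume that
$M,N\geq3$ and that $N$ is odd. With $S_m(w)=\sum_{j=0}^{m-1}w^j/j!$, put
$H_+(w)=e^w/S_M(w)$ and $H_-(w)=e^wS_N(-w)$. Then
\[
H_+'(w)=\frac{w^{M-1}e^w}{(M-1)!\,S_M(w)^2},\qquad
H_-'(w)=\frac{w^{N-1}e^w}{(N-1)!}.
\]
The poles of $H_+$ are simple, because $S_M-S_M'$ vanishes only at $0$. So the
functions $g_\pm(\zeta)=H_\pm(e^\zeta)$ are locally univalent, and they map
$\mathbb R$ increasingly onto $(1,\infty)$.

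Let $\ell_\pm=\log\log g_\pm$ on $\mathbb R$. Since $H_\pm'/H_\pm\to1$ at
$+\infty$, we have $\ell_\pm(x)=x+O(1)$ and $\ell_\pm'(x)\to1$ as $x\to+\infty$.
Since $\log H_+$ has a zero of order $M$ at $0$, we have $\ell_+(x)=Mx+O(1)$
and $\ell_+'(x)\to M$ as $x\to-\infty$. The same holds for $\ell_-$ with $N$ in
place of $M$. Put $\kappa=M/N$ and define $\phi:\mathbb R\to\mathbb R$ by
\[
g_-(\phi(x))=g_+(x)\quad(x\geq0),\qquad
g_-(\phi(x))=g_+(x/\kappa)\quad(x\leq0).
\]
Then $\phi(x)-x$ is bounded, and $\phi'(x)$ lies between two positive constants
for $x\neq0$. Consequently
\[
\psi(x+iy)=x+iy+\max\{1+y,0\}\,(\phi(x)-x)
\]
is a quasiconformal self-map of the lower half-plane. Let $V=g_+$ in the upper
half-plane and $V=g_-\circ\psi$ in the lower one. Then $V$ is continuous across
the positive axis, and $V(x+i0)=V(\kappa x-i0)$ for $x<0$.

Put $\beta=(\log\kappa)/(2\pi)$, so that $\rho=1+\beta^2$, and let
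$q(\zeta)=\zeta^{1/(1+i\beta)}$ be the principal branch. For $x<0$ we have
$\log(x+i0)-\log(\kappa x-i0)=2\pi i(1+i\beta)$. Hence $q$ maps
$\mathbb C\setminus(-\infty,0]$ conformally onto the complement of a spiral (a
ray if $\kappa=1$), and identifies $x+i0$ with $\kappa x-i0$. Also
$|q(\zeta)|^\rho\asymp|\zeta|$. Thus $U=V\circ q^{-1}$ extends to a quasiregular
map of the plane into the sphere. It is locally injective. Indeed, near a point
of either seam, including $0$, the two pieces are injective and map to opposite
sides of the real axis.

\subsection{Completion of the proof}

The dilatation of $U$ is bounded, and it vanishes outside
$Y=q(\{-1<\operatorname{Im}\zeta<0\})$. Since $\log q$ is a constant multiple of
$\log\zeta$, the area integral of $|z|^{-2}$ over $Y\cap\{|z|>1\}$ is finite.
Under these conditions the existence theorem for the Beltrami equation and the
Teichm\"uller--Wittich--Belinskii theorem \cite[\S\S V.1, V.6]{LV} give
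$U=F\circ\tau$, where $F$ is meromorphic and $\tau$ is a quasiconformal
homeomorphism of the plane with $\tau(z)\sim z$ as $z\to\infty$.

As $F$ is locally univalent, $E=F/F'$ is a Bank--Laine function. Let $A$, $f_1$
and $f_2$ be associated with it. Both $F$ and $f_2/f_1$ have logarithmic
derivative $1/E$, so $F$ is a constant multiple of $f_2/f_1$.

For $z=\tau(q(\zeta))$ we have $F(z)=V(\zeta)$ and $|z|^\rho\asymp|\zeta|$. Up to
finitely many points, the zeros of $V$ form a finite nonempty union of vertical
arithmetic progressions, and so do its poles. Hence
\begin{equation}\label{count}
n(r,0,F)\asymp n(r,\infty,F)\asymp r^\rho,
\end{equation}
and $\lambda(f_1)=\lambda(f_2)=\lambda(E)=\rho$.

The functions $H_\pm$ have finitely many zeros and poles, and
$T(r,H_\pm)\sim r/\pi$. The two main theorems give $N(r,1,H_\pm)\sim r/\pi$, and
so $n(r,1,H_\pm)\asymp r$. For large $R$, the number of $1$-points of $V$ in
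$|\zeta|\leq R$ therefore lies between $e^{R/2}$ and $e^{2R}$. Thus
$\log n(r,1,F)\asymp r^\rho$. Applying the two main theorems to $F$ and the
values $0,1,\infty$, we find that
\begin{equation}\label{TF}
\log T(r,F)\asymp r^\rho.
\end{equation}
The lemma on the logarithmic derivative now gives $m(r,1/E)=O(r^\rho)$. Together
with \eqref{count} this yields $\rho(E)=\rho$, and then $\rho(A)\leq\rho$ by
\eqref{BL}. On the other hand, Gronwall's inequality applied to \eqref{ode}
along rays gives $\log M(r,f_j)\leq r(1+M(r,A))+O(1)$ for $j=1,2$. So
$T(r,F)\leq2r(1+M(r,A))+O(1)$, and \eqref{TF} forces $\rho(A)\geq\rho$. This
proves Theorem~\ref{thm3}. \qed

\end{document}
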